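\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\DSym}{\mathbf{DSym}}
\newcommand{\DQSym}{\mathbf{DQSym}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\EF}{\mathbf{E}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\kR}{\mathsf{R}}
\newcommand{\kS}{\mathsf{S}}
\newcommand{\kE}{\mathsf{E}}
\newcommand{\kW}{\mathsf{W}}

\title[Short inversions and Hopf algebras]%
{Short inversions and the Hopf algebras\\ of generalized descent patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Novelli, Reutenauer and Thibon proved that the $k$-descent classes of
permutations span a Hopf algebra, which has two multiplicative bases and is
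free as an algebra. We give a short proof, by summing the words in which
prescribed pairs of nearby positions are inversions.
\end{abstract}

\maketitle

\section{Introduction and Background}

Recall that an \emph{inversion} of a word $w$ over a totally ordered alphabet
is a pair of positions $(i,j)$ such that $i<j$ and $w_i>w_j$, and that
$\std(w)$ is the permutation of the same length with the same inversions.
Fix $k\ge2$, and call a pair $i<j$ \emph{short} if $j-i<k$. For example, when
$k=3$, the short inversions of $526143$ are
\begin{equation}
\label{ex}
(1,2),\ (2,4),\ (3,4),\ (3,5),\ (5,6).
\end{equation}

To know the short inversions of a permutation is to know the standardization
of each of its factors of length at most $k$. Grouping permutations by their
short inversions therefore yields the \emph{$k$-descent classes} of Novelli,
Reutenauer and Thibon. Their main result~\cite[Theorems 3.1 and 3.2]{NRT}
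says that the class sums span a Hopf subalgebra $\DSym^{(k)}$ of the Hopf
algebra of permutations $\FQSym$, and that the extremal elements of the
classes provide two multiplicative bases and two sets of free generators.

The original proof counts the classes, deduces a rewriting rule for them,
shows that they are intervals of the weak order, and then that certain order
ideals are unions of classes. It concludes with the multiplicative bases and
the freeness of $\FQSym$~\cite{NCSF6,NCSF7}. Another route goes through
lattice congruences. Reading~\cite{Re} had used them to build Hopf
subalgebras, among which a tower leading from noncommutative symmetric
functions to $\FQSym$. Pilaud~\cite{Pi1} encodes the $k$-descent classes by
acyclic orientations, which carry the same data as short inversions, and the
required order properties follow from his results on lattice
quotients~\cite{Pi1}, \cite[Theorem 2]{Pi2}. There are also general
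compatibility criteria~\cite{HN,Pr,Ta}, which reduce the Hopf property to
direct verifications, but do not give the bases or the generators.

We shall see that one family of polynomials gives everything. For a set $X$
of short pairs, let $\kW^X$ be the sum of the words having at least the
inversions $X$. The Hopf property comes down to the fact that deleting
positions does not lengthen a pair, and freeness to cutting $X$ wherever no
pair straddles the cut. The weak order is only needed to recognize the bases
of~\cite{NRT}, and a closed formula for the least element of a class takes
care of this. No rewriting, enumeration or lattice theory is involved, and we
use nothing about $\FQSym$ beyond its description by words.

Two ingredients are classical, and are reproved here in a few lines. The
$\kW^X$ are generating functions of $P$-partitions~\cite{St,Ge}, whose product
and coproduct in $\FQSym$ are known~\cite{NCSF6,BS,MR2}. Producing an inversion
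set by transitive closure is the usual way to compute joins in the weak
order~\cite{GR}. Our contribution is to derive the whole theorem from the
$\kW^X$ and formula~\eqref{word}.

\section{Generalized descent patterns and graphs}

A \emph{$k$-graph} of size $n$ is any set of short pairs of
$[n]=\{1,\dots,n\}$, the size being part of the data. We draw $(i,j)$ as an
arc $i\to j$, so that all arcs point to the right, and all paths are directed.
The short inversions of $\sigma\in\SG_n$ form its \emph{$k$-descent graph}
$C(\sigma)$, and the \emph{class} of $C$ consists of the $\sigma$ with
$C(\sigma)=C$. (The $j$th letter of the code used in~\cite{NRT} is $k$ minus
the number of arcs ending at $j$.)

\subsection{Extremal elements of a class}

Permutations are compared in the left weak order: $\sigma\le\tau$ if every
inversion of $\sigma$ is an inversion of $\tau$.

Let $C$ be a $k$-descent graph of size $n$, and let $T_i$ be the set of
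vertices that can be reached from $i$ in $C$, including $i$. We read these
sets as binary numbers and standardize:
\begin{equation}
\label{word}
\alpha_C=\std(u_1u_2\cdots u_n),\qquad u_i=\sum_{l\in T_i}2^l.
\end{equation}

\begin{proposition}
\label{prop-min}
The inversions of $\alpha_C$ are the pairs $i<j$ joined by a path of $C$.
For all $\tau\in\SG_n$,
\begin{equation}
\label{adj}
\tau\ge\alpha_C\iff C(\tau)\supseteq C,
\end{equation}
and $\alpha_C$ is the least element of the class of $C$.
\end{proposition}

\begin{proof}
Write $C=C(\sigma)$ and let $i<j$. If $j\in T_i$, then $T_j\subsetneq T_i$,
so $u_i>u_j$. Suppose that $j\notin T_i$. A path from $i$ to a vertex $l>j$
contains an arc $p\to q$ with $p<j<q$. The pairs $(p,j)$ and $(j,q)$ are
short, and the first one is not an arc. Hence $\sigma_j>\sigma_p>\sigma_q$, so
that $j\to q$ is an arc and $l\in T_j$. Thus all elements of
$T_i\setminus T_j$ are smaller than $j$, whereas $j\in T_j\setminus T_i$.
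This gives $u_i<u_j$ and proves the first claim.

Inversion sets being transitive, \eqref{adj} follows. In particular, every
member $\sigma$ of the class satisfies $\sigma\ge\alpha_C$, and $\alpha_C$ is
itself a member because $C\subseteq C(\alpha_C)\subseteq C(\sigma)=C$.
\end{proof}

The \emph{complement} $\sigma'$ of $\sigma$ is given by
$\sigma'_i=n+1-\sigma_i$. Complementation exchanges inversions and
non-inversions. It therefore reverses the weak order, and sends the class of
$C$ onto that of $C'$, the set of short pairs not in $C$. So the class of $C$
also has a greatest element, namely $\omega_C=(\alpha_{C'})'$.

For example, the graph~\eqref{ex} gives $u=(22,20,120,16,96,64)$ and
$\alpha_C=326154$. In the same way, $\alpha_{C'}=231645$ and
$\omega_C=546132$.

\subsection{The monoid of $k$-descent graphs}

Two $k$-graphs are multiplied by placing them side by side. If $X$ and $Y$
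have sizes $m$ and $n$, then
\begin{equation}
X\bullet Y=X\cup\{(i+m,j+m)\mid (i,j)\in Y\}
\end{equation}
has size $m+n$. As usual, $\sigma\in\SG_n$ ($n\ge1$) is \emph{connected} if
$\sigma([m])\ne[m]$ for $0<m<n$.

\begin{proposition}
\label{prop-free}
The $k$-descent graphs form a free monoid. Its generators are the graphs $C$
such that $\alpha_C$ is connected.
\end{proposition}

\begin{proof}
They form a monoid, since for $\sigma\in\SG_m$ the product
$C(\sigma)\bullet C(\tau)$ is the graph of
$(\sigma_1,\dots,\sigma_m,\tau_1+m,\tau_2+m,\dots)$.

Let $C=C(\sigma)$ have size $n\ge1$. Call $m\in[n-1]$ a \emph{cut} if no arc
leaves $[m]$. Writing $C$ as a product of $k$-graphs of positive size amounts
to choosing a set of cuts. The factors are then $k$-descent graphs, those of
the corresponding standardized factors of $\sigma$, and they are all without
cuts exactly when every cut has been chosen. So $C$ factors uniquely into
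$k$-descent graphs without cuts. Finally, no arc leaves $[m]$ iff no path
does, which by Proposition~\ref{prop-min} means that $\alpha_C([m])=[m]$.
\end{proof}

\section{The associated Hopf algebras}

We work over any field. Let $A$ be an infinite totally ordered alphabet. The
graded connected Hopf algebra $\FQSym$~\cite{MR1,NCSF6} has the basis
\begin{equation}
\G_\sigma=\sum_{w\in A^*,\ \std(w)=\sigma}w.
\end{equation}
Its product is concatenation, so $\G_\sigma\G_\tau$ is the sum of the
$\G_\gamma$ such that $\gamma=uv$ with $\std(u)=\sigma$ and $\std(v)=\tau$.
For the coproduct, take a copy $B$ of $A$ whose letters are greater than those
of $A$. Then $\Delta f$ is obtained by writing $f$ over $A\sqcup B$ and
replacing each word $w$ by the tensor product $w|_A\otimes w|_B$ of its
subwords on $A$ and on $B$.

\subsection{Subalgebras}

To a $k$-descent graph $C$ correspond the three elements of~\cite{NRT}
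\begin{equation}
\kR_C=\sum_{C(\sigma)=C}\G_\sigma,\qquad
\kE^C=\sum_{\sigma\ge\alpha_C}\G_\sigma,\qquad
\kS^C=\sum_{\sigma\le\omega_C}\G_\sigma.
\end{equation}
The $\kR_C$ have disjoint supports, so they are a basis of their span
$\DSym^{(k)}$.

\begin{theorem}[Novelli, Reutenauer, Thibon]
\label{thm-main}
\leavevmode
\begin{enumerate}
\item[(i)] The space $\DSym^{(k)}$ is a Hopf subalgebra of $\FQSym$.
\item[(ii)] Each of the families $(\kE^C)$ and $(\kS^C)$ is a basis of it, and
\[
\kE^C\kE^D=\kE^{C\bullet D},\qquad \kS^C\kS^D=\kS^{(C'\bullet D')'}.
\]
\item[(iii)] As an algebra, it is freely generated by the $\kE^C$ such that
$\alpha_C$ is connected, and also by the $\kS^C$ such that $\omega_C$ is the
mirror image of a connected permutation.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $k$-graph $X$ of size $n$, let $\kW^X$ be the sum of the words
$w\in A^n$ such that $w_i>w_j$ for every arc $i\to j$ of $X$. Sorting these
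words by their short inversions, we get
\begin{equation}
\label{tri}
\kW^X=\sum_{C\supseteq X}\kR_C,
\end{equation}
where $C$ runs over the $k$-descent graphs of size $n$. So every $\kW^X$ lies
in $\DSym^{(k)}$, and by unitriangularity, those indexed by $k$-descent graphs
form a basis.

No arc of $X\bullet Y$ joins its two parts, whence
\begin{equation}
\label{prod}
\kW^X\kW^Y=\kW^{X\bullet Y}.
\end{equation}
In a word over $A\sqcup B$, let $P$ and $Q$ be the sets of positions of the
letters of $A$ and of $B$. An arc from $P$ to $Q$ is never an inversion, an
arc from $Q$ to $P$ always is, and the other arcs constrain the two subwords
separately. Hence
\begin{equation}
\label{coprod}
\Delta\kW^X=
\sum_{\substack{P\sqcup Q=[n]\\ \text{no arc from $P$ to $Q$}}}
\kW^{X|_P}\otimes\kW^{X|_Q},
\end{equation}
where $X|_P$ is the graph induced on $P$, with its vertices renumbered
$1,2,\dots$ from left to right. Renumbering does not lengthen an arc, so
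$X|_P$ and $X|_Q$ are $k$-graphs. Thus $\DSym^{(k)}$ is a sub-bialgebra. Being
graded and connected, it is a Hopf subalgebra, which is (i).

By~\eqref{adj} and~\eqref{tri}, $\kE^C=\kW^C$. So the $\kE^C$ are a basis,
and~\eqref{prod} identifies $\DSym^{(k)}$ with the algebra of the free monoid
of Proposition~\ref{prop-free}. This proves (ii) and (iii) for the $\kE^C$.

Complementing a permutation complements its standardized factors, so
$\G_\sigma\mapsto\G_{\sigma'}$ is an algebra automorphism of $\FQSym$. It
sends $\kR_{C'}$ to $\kR_C$ and $\kE^{C'}$ to $\kS^C$. This gives (ii) and
(iii) for the $\kS^C$, because $\alpha_{C'}=(\omega_C)'$ is connected iff the
mirror image of $\omega_C$ is: both conditions say that no proper nonempty
prefix of $\omega_C$ consists of its largest letters.
\end{proof}

For example, take $k=3$ and write $\EF^{\alpha_C}$ for $\kE^C$. The graph of
$312$ has the arcs $1\to2$ and $1\to3$. In~\eqref{coprod}, $P$ can be
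$\emptyset$, $\{2\}$, $\{3\}$, $\{2,3\}$ or $\{1,2,3\}$, so that
\begin{equation}
\Delta\EF^{312}=1\otimes\EF^{312}+2\,\EF^{1}\otimes\EF^{21}
+\EF^{12}\otimes\EF^{1}+\EF^{312}\otimes1.
\end{equation}
The seven generators $\EF^\alpha$ of degree $4$ are indexed by
\begin{equation}
2413,\ 3241,\ 3421,\ 4132,\ 4231,\ 4312,\ 4321.
\end{equation}

Note that the wording of~\cite[Theorem 3.1]{NRT} asks for mirror images of
connected permutations in both families. For the $\kE^C$, it has to be read
as in (iii), since $12$ is the mirror image of $21$ while
$\EF^{12}=\EF^1\EF^1$.

The number of classes has played no role so far. We now recover it, together
with the inclusions of~\cite[Corollary 3.3]{NRT}.

\begin{corollary}
\label{cor}
There is a chain of Hopf subalgebras
$\Sym=\DSym^{(2)}\subset\DSym^{(3)}\subset\cdots$, with union $\FQSym$. The
dimension of $\DSym^{(k)}$ in degree $n$ is $N_n=\prod_{i=1}^n\min(i,k)$.
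\end{corollary}

\begin{proof}
For $k=2$, the $\kR_C$ are the ribbon basis of the algebra $\Sym$ of
noncommutative symmetric functions. A $k$-graph is a $(k+1)$-graph, and all
pairs are short when $n\le k$, whence the first claim.

The graph of the first $n-1$ letters of $\sigma$ fixes the relative order of
the $\min(n,k)-1$ letters just before $\sigma_n$. The arcs ending at $n$ come
from the $r$ largest of these, and each $r$ with $0\le r<\min(n,k)$ is reached
by appending a suitable real number and standardizing. So
$N_n=\min(n,k)\,N_{n-1}$.
\end{proof}

\subsection{Duality}

Formula~\eqref{coprod} also accounts for the dendriform structure announced
in~\cite[Theorem 3.4]{NRT}. Let $(\F_\sigma)$ be the basis dual to
$(\G_\sigma)$ in the graded dual $\FQSym^*\simeq\FQSym$. For
$\sigma\in\SG_m$, the product $\F_\sigma\F_\tau$ is the sum of the
$\F_\gamma$ over the shuffles $\gamma$ of $\sigma$ with $\tau$ shifted by $m$.
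In positive degree, it splits into the dendriform half-products
$\F_\sigma\prec\F_\tau$ and $\F_\sigma\succ\F_\tau$, according as the last
letter of $\gamma$ comes from $\sigma$ or from $\tau$~\cite{LR}.

\begin{theorem}
The graded dual $\DQSym^{(k)}$ of $\DSym^{(k)}$ is the quotient Hopf algebra
obtained by identifying $\F_\sigma$ and $\F_\tau$ whenever
$C(\sigma)=C(\tau)$. It is not cocommutative, and not commutative if $k>2$.
Its part of positive degree inherits $\prec$ and $\succ$, and is not a free
dendriform algebra.
\end{theorem}

\begin{proof}
The differences $\F_\sigma-\F_\tau$ with $C(\sigma)=C(\tau)$ span the
orthogonal of $\DSym^{(k)}$, so the first claim is dual to
Theorem~\ref{thm-main}(i). The quotient is not cocommutative because the free
generators $\EF^1$ and $\EF^{21}$ do not commute. If $k>2$, nothing is
identified in degree $3$, and $\F_{213}$ occurs in $\F_1\F_{12}$ but not in
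$\F_{12}\F_1$.

The transposes of $\prec$ and $\succ$ are computed like $\Delta$, keeping only
the words which use both alphabets and end in $A$, respectively in $B$.
In~\eqref{coprod}, this selects the terms with $P,Q\neq\emptyset$ and
$n\in P$, respectively $n\in Q$. Both transposes thus map $\DSym^{(k)}$ to its
tensor square, so its orthogonal is an ideal for $\prec$ and $\succ$.

The free dendriform algebra on a space $V$ has a basis of planar binary trees
with internal nodes labelled by a basis of $V$, in which
$(a\succ v)\prec b$ is the tree with root $v$ and subtrees $a$ and
$b$~\cite{Lo}. So $a\otimes b\mapsto(a\succ x)\prec b$ is injective for every
nonzero $x\in V$. Looking at the terms with the fewest nodes, we see that the
same holds whenever $x$ has a nonzero component in $V$, that is, whenever $x$
is not a linear combination of half-products. If our quotient were free, we
could take $x=\F_1$ and obtain
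\begin{equation}
N_{n+1}\ge\sum_{i=1}^{n-1}N_iN_{n-i}.
\end{equation}
But Corollary~\ref{cor} gives $ck^n\le N_n\le k^n$ with $c=k!/k^k$. We would
have $k\ge(n-1)c^2$ for all $n$, which is impossible.
\end{proof}

\end{document}
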